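\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{conjecture}{Conjecture}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\vfi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Cor}{Cor}

\title[Slow mixing in pinched negative curvature]{Slow mixing and almost fat horseshoes for geodesic flows in pinched negative curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

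\begin{document}

\begin{abstract}
We show that the geodesic flows of closed surfaces with curvature in $[-B^2,-1]$ and bounded diameter are not uniformly exponentially mixing when $B>3$. Uniformity fails in every $C^1$ neighborhood of a metric of constant curvature $-B^2$. In addition, there are metrics with measurable curvature in $[-B^2,-1]$ for which the correlations of a smooth observable do not decay exponentially, so Dolgopyat's theorem does not extend to surfaces of bounded curvature. To prove these results we construct horseshoes of entropy arbitrarily close to $1$ inside a region of curvature $-1$ and arbitrarily small area.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statements of the results}

The \emph{rate of mixing} of a flow measures how quickly an observation becomes independent of the initial state. For the geodesic flow of a closed negatively curved manifold, the curvature bounds control the rate at which nearby orbits separate. It is natural to ask whether, together with the diameter, they also control the rate of mixing.

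For surfaces of constant curvature the mixing exponent is governed by the first eigenvalue of the Laplacian~\cite{Ra87}, which is bounded below in terms of the diameter. In variable curvature, Chernov~\cite{Ch98} obtained stretched exponential decay of correlations on surfaces. Exponential decay was proved by Dolgopyat~\cite{Do98} on surfaces and by Liverani~\cite{Li04} in every dimension. We refer to \cite{Ts10,TZ23} for later developments.

These proofs require more of the metric than bounded curvature, and their constants depend on that additional regularity. Some properties of the flow are known to depend on it. Ballmann, Brin and Burns~\cite{BBB87} built pinched surfaces of finite area whose horocycle foliations are not H\"older. Dilsavor and Thompson~\cite{DT26} have recently pointed out that, for pinched manifolds with no bound on the derivative of the curvature, even the ergodicity of the Liouville measure remains open. Axiom~A flows that mix slowly go back to Ruelle~\cite{Ru83}, but they are not geodesic flows. We are not aware of an earlier answer to the question above.

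Here we answer it in the negative, already for surfaces. Any smooth metric with curvature at most $-1$ and entropy larger than $3$ can be modified so that a prescribed exponential bound on correlations fails. The modification changes the curvature on a set of arbitrarily small area and respects the curvature bounds. Passing to the limit, we obtain closed surfaces with pinched negative curvature in the sense of Alexandrov whose geodesic flows are not exponentially mixing.

\subsection{Preliminary definitions}

Let $S$ be a closed connected orientable surface and $g_0$ a $C^\infty$ metric on $S$ with curvature $-B^2\le K_0\le-1$. We write $\Sigma$ for its unit tangent bundle, with the Sasaki distance $d$, and we fix norms $\|\cdot\|_{C^r}$ on functions on $\Sigma$. Rescaling vectors identifies $\Sigma$ with the unit tangent bundle of every metric conformal to $g_0$.

Let $\cK$ be the set of measurable functions $K$ on $S$ such that
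\[
K_0\le K\le-1,
\]
with the $L^1$ distance. This is a complete metric space. Each $K\in\cK$ is the curvature of a unique metric $g_K=e^{2\vfi_K}g_0$ with $\vfi_K\in W^{2,p}$ for all $p<\infty$. This metric is smooth when $K$ is, and depends continuously on $K$ in the $C^1$ topology. It has a well defined geodesic flow $\phi_t$ on $\Sigma$, which preserves the normalized Liouville measure $m$; see Subsection~\ref{sec:curv}. Being a uniform limit of smooth metrics with curvature in $[-B^2,-1]$, it has the same bounds in the sense of Alexandrov.

For a real function $f$ on $\Sigma$ we set
\[
\Cor_K(f,t)=\int f\cdot f\circ\phi_t\,dm-\Big(\int f\,dm\Big)^2 .
\]
We say that $g_K$ is \emph{$(A,\beta,r)$-mixing} if
\begin{equation}\label{eq:mixing}
|\Cor_K(f,t)|\le Ae^{-\beta t}\|f\|_{C^r}^2
\quad\text{for all } f\in C^\infty(\Sigma),\ t\ge0 .
\end{equation}

The \emph{entropy} $h(g)$ of a metric is the exponential growth rate of the area of balls in the universal cover. It is continuous in the $C^0$ topology. For smooth negatively curved metrics it equals the topological entropy of the geodesic flow~\cite{Ma79}.

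\subsection{Statement of the results}

By Dolgopyat's theorem, every smooth $g_K$ satisfies \eqref{eq:mixing} with some constants. Our first result says that no choice of constants works for all of them, even locally.

\begin{maintheorem}\label{mthm:smooth}
Assume that $h(g_0)>3$. For all $A,\beta,\alpha>0$ and $r\ge1$ there is a smooth $K\in\cK$, equal to $K_0$ outside a set of area less than $\alpha$, such that $g_K$ is not $(A,\beta,r)$-mixing.
\end{maintheorem}

As $\alpha\to0$ these metrics tend to $g_0$ in $W^{2,p}$ for every finite $p$. Thus their diameter, area and first eigenvalue tend to those of $g_0$. Their intrinsic Lipschitz norms on $\Sigma$ are also uniformly equivalent, so the conclusion is not an effect of fixing the norms in advance.

In the limit, exponential mixing itself is lost.

\begin{maintheorem}\label{mthm:generic}
Assume that $h(g_0)>3$. For every $K$ in a residual subset of the non-empty open set $\{K\in\cK:h(g_K)>3\}$ there is $f\in C^\infty(\Sigma)$ such that
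\[
\limsup_{t\to\infty}\frac1t\log|\Cor_K(f,t)|=0 .
\]
\end{maintheorem}

\begin{example}
A metric of constant curvature $-B^2$ has entropy $B$. Hence, for each $B>3$, every conformal class on a closed surface of genus at least $2$ contains a metric of curvature in $[-B^2,-1]$ whose geodesic flow is not exponentially mixing. This metric is $C^{1,\theta}$ for all $\theta<1$.
\end{example}

Both theorems come from a small region from which geodesics escape very slowly.

\begin{maintheorem}\label{mthm:trap}
Assume that $h(g_0)>3$. For every $\alpha>0$ there are a smooth $K\in\cK$, an open set $U\subset S$ and a compact set $\Lambda\subset\Sigma$, invariant under the geodesic flow of $g_K$, such that
\begin{enumerate}
\item $K=-1$ on $U$, and $U\cup\{K\ne K_0\}$ has area less than $\alpha$;
\item the geodesics of $\Lambda$ stay in $U$, and $h_{top}(\Lambda)>1-\alpha$;
\item the set $U_t$ of vectors whose geodesics stay in $U$ during $[0,t]$ satisfies
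\[
\liminf_{t\to\infty}\frac1t\log m(U_t)>-\alpha .
\]
\end{enumerate}
\end{maintheorem}

The positive Lyapunov exponent on $\Lambda$ is $1$, so $h_{top}(\Lambda)\le1$ by Ruelle's inequality~\cite{Ru78}. In this sense $\Lambda$ is almost fat. It may be compared with the $C^1$ horseshoe of positive measure of Bowen~\cite{Bo75} and with the Anosov diffeomorphism of Robinson and Young~\cite{RY80}. As in Bowen's example, we make the gaps of a Cantor set expand faster than the set itself. Deformations of the curvature have also been used by Erchenko and Katok~\cite{EK19} to prescribe entropies of surfaces.

The difficulty for geodesic flows is that curvature is a function on $S$, while the gaps lie in $\Sigma$. By a theorem of Ledrappier and Lindenstrauss~\cite{LL03}, an ergodic measure whose entropy exceeds half of its exponent has an absolutely continuous projection to $S$. So we cannot regard $\Lambda$ as a negligible set along which the curvature may be changed at will. Changing the curvature also moves the geodesics.

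We deal with the first point by letting the geodesics of $\Lambda$ alternate between long periods in which they branch freely and long periods in which they do not branch. We raise the curvature to $-1$ in thin tubes whose radii vary along this cycle. The radii are chosen so that the tubes split during one part of the cycle and merge during another, never both at once. We deal with the second point by a fixed point argument, which centers the tubes on geodesics of the resulting metric.

We do not claim that the constant $3$ is optimal, and we do not address the ergodicity of the metrics in Theorem~\ref{mthm:generic}. Also, Theorem~\ref{mthm:smooth} excludes a joint bound on $A$ and $\beta$. It does not show that the best exponent of a smooth metric can be small, although we expect this.

\begin{conjecture}
If $h(g_0)>3$, then for every $\beta>0$ there is a smooth $K\in\cK$ such that $g_K$ is not $(A,\beta,r)$-mixing for any $A$ and $r$.
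\end{conjecture}

\subsection{Organization of the text}

In Section~\ref{sec:prelim} we recall how to prescribe the curvature, choose a horseshoe for $g_0$, and estimate the separation of geodesics near it. Section~\ref{sec:construction} contains the construction of the metric. Theorems~\ref{mthm:trap} and~\ref{mthm:smooth} are deduced in Section~\ref{sec:slow}, and Theorem~\ref{mthm:generic} in Section~\ref{sec:generic}. We assume $h(g_0)>3$ from now on.

\section{Preliminary results on negatively curved surfaces}\label{sec:prelim}

\subsection{Prescribing the curvature}\label{sec:curv}

The metric $e^{2\vfi}g_0$ has curvature $K$ exactly when
\begin{equation}\label{eq:curv}
\Delta\vfi=K_0-Ke^{2\vfi}.
\end{equation}
The following is a quantitative form of a classical result \cite{Be71,KW74}.

\begin{lemma}\label{le:curv}
For $K\in\cK$, equation \eqref{eq:curv} has a unique bounded solution $\vfi_K$, which is smooth if $K$ is. For $2\le p<\infty$ and $K,K'\in\cK$,
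\[
\|\vfi_K-\vfi_{K'}\|_{W^{2,p}}\le C_p\|K-K'\|_{L^p}.
\]
\end{lemma}

\begin{proof}
The constants $0$ and $\log B$ are a subsolution and a supersolution, so there is a solution between them. Uniqueness follows from the maximum principle and smoothness from elliptic regularity. The difference $w=\vfi_K-\vfi_{K'}$ satisfies
\[
\Delta w=Vw+(K'-K)e^{2\vfi_{K'}},\qquad 2\le V\le2B^4 .
\]
Multiplying by $|w|^{p-2}w$ and integrating gives $2\|w\|_p\le B^2\|K-K'\|_p$. The Calder\'on--Zygmund inequality concludes the proof.
\end{proof}

Since $\cK$ is bounded in $L^\infty$, the map $K\mapsto\vfi_K$ is continuous from $\cK$ to $C^1$. Since $\Delta\vfi_K$ is bounded, $\nabla\vfi_K$ is log-Lipschitz, and so is the geodesic vector field on $\Sigma$. By Osgood's criterion this field generates a flow. Uniqueness of orbits and the Arzel\`a--Ascoli theorem show that the flow depends continuously on $K$, uniformly on bounded time intervals.

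Smooth functions are dense in $\cK$: write $K=K_0+(-1-K_0)\psi$ with $0\le\psi\le1$, and mollify $\psi$. It follows that the Liouville measure is invariant for every $K\in\cK$, and that
\begin{equation}\label{eq:cont}
K\mapsto\Cor_K(f,t)\ \text{ is continuous on }\cK
\end{equation}
for each continuous $f$ and each $t$.

Until Section~\ref{sec:generic} all curvature functions are smooth. Every $g_0$-geodesic $c$ of the universal cover is at bounded distance from a unique $g_K$-geodesic $c^K$, and the bound is uniform by the Morse lemma. As $K\to K_0$, the tangent vectors of $c^K$ approach those of $c$, uniformly along $c$ and in $c$. Indeed, after applying deck transformations, any limit of such pairs is a pair of $g_0$-geodesics at bounded distance, which must coincide. The same argument shows that $c^K$ depends continuously on $K$.

\subsection{A horseshoe with almost constant return time and expansion}

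Let $u_0:\Sigma\to[1,B]$ be the geodesic curvature of the unstable horocycles of $g_0$. It is continuous and solves $u_0'+u_0^2=-K_0$ along orbits. Let $\nu$ be the measure of maximal entropy of $g_0$. By Ruelle's inequality, its Lyapunov exponent satisfies
\[
b:=\int u_0\,d\nu\ \ge\ h(g_0)>3 .
\]
We need a variant of Katok's approximation by horseshoes~\cite{Ka80}.

\begin{lemma}\label{le:horseshoe}
Let $0<h<3$ and $\epsilon>0$. There are arbitrarily large $\lambda$ with the following property. Put $q=\lceil e^{h\lambda}\rceil$ and $\cA=\{0,1\}\times\{1,\dots,q\}$. Then the geodesic flow of $g_0$ has a compact invariant set $X$, on which it is conjugate to a special flow over the full shift $\cA^\ZZ$, such that
\begin{enumerate}
\item the roof function differs from $\lambda$ by at most $\epsilon\lambda$;
\item the integral of $u_0$ between consecutive returns to the base differs from $b\lambda$ by at most $\epsilon\lambda$;
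\item $X\cap(-X)=\emptyset$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Bowen~\cite{Bo73}, the flow is a finite-to-one factor of a special flow with H\"older roof over an irreducible subshift of finite type. Moreover, there are closed nowhere dense sets $\Delta^s$ and $\Delta^u$, respectively forward and backward invariant, such that the factor map is injective over the orbits that miss $\Delta=\Delta^s\cup\Delta^u$.

Choose a periodic orbit $O$ not contained in $\Delta$. It is disjoint from $\Delta$, and also from $-O$. Let $\mathbf a$ be the primitive word that codes it. Fix $0<\epsilon_1\ll\epsilon_2\ll\epsilon$. Take a neighborhood $V$ of $O$ such that $\overline V$ misses $\Delta\cup(-\overline V)$ and $\nu(\overline V\cup-\overline V)<\epsilon_1$.

Lift $\nu$ to an ergodic measure of the special flow. For a large integer $\ell$, let $\lambda$ be $\ell$ times the mean roof. By the theorems of Birkhoff and Shannon--McMillan--Breiman, and since $h<h(g_0)$, there are $2q$ words $\mathbf w$ of length $\ell$, all with the same first letter and the same last letter, with the following property. Every orbit segment coded by $\mathbf w$ has length $\lambda+O(\epsilon_1\lambda)$, has $u_0$-integral $b\lambda+O(\epsilon_1\lambda)$, and spends time at most $2\epsilon_1\lambda$ in $V\cup-V$.

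Label by $\cA$ the blocks $\mathbf a^k\mathbf e\,\mathbf w\,\mathbf e'$. Here $\mathbf a^k$ lasts for time $\epsilon_2\lambda+O(1)$, and $\mathbf e,\mathbf e'$ are connecting words of bounded length. We choose them so that all concatenations of blocks are admissible and $\mathbf a\mathbf e$ does not occur in $\mathbf a^\infty$. Let $X$ be the set of orbits coded by these concatenations. Items (1) and (2) are clear.

A run $\mathbf a^{\lfloor k/4\rfloor}$ forces too long a stay in $V$ to occur inside $\mathbf e\mathbf w\mathbf e'$. So the runs $\mathbf a^k$ can be recognized, the word $\mathbf e$ locates their ends, and every concatenation splits into blocks in only one way. Each orbit of $X$ visits $V$ at arbitrarily large positive and negative times, so it misses $\Delta$. Thus the coding of $X$ is a conjugacy. Finally, every orbit of $-X$ stays in $-V$ for intervals of length $\epsilon_2\lambda/2$, and no orbit of $X$ does. This proves (3).
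\end{proof}

We take $\epsilon$ small and $\lambda\ge1/\epsilon$, so that $\log q\le(h+\epsilon)\lambda$. From now on the constants in $O(\cdot)$ depend only on $g_0$. The letters $C,c$ denote positive constants that may also depend on $\epsilon$, $\lambda$ and $X$.

Each $\omega\in\cA^\ZZ$ codes a $g_0$-geodesic, with a marked point at each return to the base. For $K$ close to $K_0$, let $\gamma_\omega$ be the corresponding $g_K$-geodesic. Projecting the marked points onto it in the universal cover defines \emph{marked times} $t_n=t_n(\omega)$, and we normalize $t_0=0$. We call
\[
\gamma_\omega^n=\gamma_\omega([t_n-1,\,t_{n+1}+1])
\]
the \emph{$n$th piece} of $\gamma_\omega$.

\begin{lemma}\label{le:coding}
For every small $r_0>0$ there is an integer $k_0$ such that the following holds for all $K$ close enough to $K_0$.
\begin{enumerate}
\item $|t_{n+1}-t_n-\lambda|\le2\epsilon\lambda$.
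\item If $\omega_i=\omega'_i$ for all $i<l$, then $\gamma_\omega$ and $\gamma_{\omega'}$ have lifts that are asymptotic in the past, and whose $n$th marked points are $r_0/10$-close for $n\le l-k_0$. The same holds with time reversed.
\item Let $v$ be a tangent vector of $\gamma^n_\omega$, and $v'$ a tangent vector of $\gamma^{n'}_{\omega'}$ or its opposite. Suppose that the orbits of $v$ and $v'$ are $r_0$-close while the first one runs from $t_{n-J}$ to $t_{n+J'}$. Then there is $k$ with $|k|\le3$ such that
\[
\omega'_{n'+k+i}=\omega_{n+i}\quad\text{for } -J+k_0\le i\le J'-k_0 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For $K=K_0$, item (2) follows from the uniform continuity of the conjugacy, since geodesics that stay close in the past are asymptotic. Item (3) follows from the uniform continuity of its inverse and from $d(X,-X)>0$, which excludes opposite vectors. Both hold with room to spare in the constants. The uniform convergence $c^K\to c$ then gives all three items for $K$ near $K_0$.
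\end{proof}

\subsection{Separation of nearby geodesics}

Suppose that a geodesic $\gamma'$ is asymptotic in the past to a lift of $\gamma_\omega$. We write $\delta(t)$ for the length of the unstable horocyclic arc from $\gamma_\omega(t)$ to $\gamma'$. The curvature bounds give
\begin{equation}\label{eq:basic}
\delta\le\delta'\le B\delta .
\end{equation}
Let $Q_n$ be the region swept by these arcs for $t_n\le t\le t_{n+1}$. Put $E=\{K\ne K_0\}$, and use the same letter for its lift.

\begin{lemma}\label{le:growth}
There are numbers $b^-<b<b^+$ with $b^\pm=b+O(\epsilon)$ such that the following holds if $r_0$ is small and $K\in\cK$ is close enough to $K_0$.
\begin{enumerate}
\item If a vector is at distance at most $\theta$ from a tangent vector of $\gamma^n_\omega$, and $C\theta e^{b^+\lambda J}\le1$, then the two orbits are $r_0$-close from $t_{n-J}$ to $t_{n+J}$.
\item If $\delta(t_{n+1})\le r_0$ and $\area(E\cap Q_n)\le\epsilon\,\delta(t_n)$, then
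\[
\delta(t_{n+1})\ge e^{b^-\lambda}\delta(t_n).
\]
The same holds with time reversed.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $H(t)=-K_0(\gamma_\omega(t))$. Take $r_0$ so small that $K_0$ varies by less than $\epsilon$ on balls of radius $2r_0$. On $[t_n,t_{n+1}]$, let $u$ be the function $u_0$ evaluated along the corresponding segment of the $g_0$-geodesic. Then $u'+u^2=H+o(1)$ as $K\to K_0$.

Suppose that $v$ takes values in $[1,B+1]$ and solves $v'+v^2=H+\xi$. Then
\[
(v-u)'=-(v+u)(v-u)+\xi+o(1),\qquad v+u\ge2 .
\]
Integrating, and using Lemma~\ref{le:horseshoe}(2) and $\epsilon\lambda\ge1$, we get
\begin{equation}\label{eq:riccati}
\int_{t_n}^{t_{n+1}}v=b\lambda+O(\epsilon\lambda)+O\Big(\int_{t_n}^{t_{n+1}}|\xi|\Big).
\end{equation}
This also holds with time reversed. Indeed, the curvature $s_0$ of the stable horocycles satisfies $(\log(u_0+s_0))'=s_0-u_0$, so its integrals differ from those of $u_0$ by $O(1)$.

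For item (1), let $Y''=(H+\epsilon)Y$, with $Y=Y'=1$ at the initial time. Applying \eqref{eq:riccati} to $Y'/Y$ gives $Y+Y'\le Ce^{b^+\lambda J}$ up to time $t_{n+J}$. Join the two vectors by a path of length at most $\theta$. As long as the geodesics issuing from this path are $r_0$-close to $\gamma_\omega$, we have along them
\[
0<-K\le-K_0\le H+\epsilon .
\]
By comparison, the Jacobi fields with unit initial data, and their derivatives, are then bounded by $C(Y+Y')$. Item (1) follows by a continuity argument, in both directions of time.

For item (2), integrating the Jacobi equation along the horocyclic arc shows that $\delta''(t)$ is the integral of $-K$ over that arc. Thus $v=\delta'/\delta$ solves $v'+v^2=H+\xi$ with
\[
|\xi(t)|\le\epsilon+B^2\,\ell_E(t)/\delta(t),
\]
where $\ell_E(t)$ is the length of the part of the arc in $E$. The integral of $\ell_E$ over $[t_n,t_{n+1}]$ is the area of $E\cap Q_n$. Hence $\int|\xi|=O(\epsilon\lambda)$, and \eqref{eq:riccati} applies.
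\end{proof}

We fix $r_0$ and $k_0$ satisfying both lemmas. Areas and neighborhoods in $S$ are measured with $g_0$. They differ from those of $g_K$ by factors close to $1$.

\section{Lowering the expansion along a horseshoe}\label{sec:construction}

\subsection{The branching cycle}

Fix $\kappa$, depending only on $b$, with $1<\kappa<\min\{2,b-2\}$. This is where we use $b>3$. Set
\[
a=\frac1{1+\kappa},\qquad h_*=\frac{1+\kappa}{1+\kappa/b}.
\]
Then $a<1/2$, $1<h_*<3$ and $2h_*<b$.

Let $0<\eta<1/10$. Choose $\mu>0$ small and $h<h_*$ close to $h_*$, so that $L=\frac12(h_*^{-1}-\mu)$ satisfies
\begin{equation}\label{eq:L}
2Lh>1-\eta\quad\text{and}\quad bL>1 .
\end{equation}
Put $\zeta=\mu(h_*-h)/2$. We take $\epsilon<\eta$ so small that all the terms $O(\epsilon)$ in this section are less than $\zeta/2$ in absolute value. Then we fix $\lambda$ and $X$ by Lemma~\ref{le:horseshoe}. The last parameter is the length $T=2^j$ of the cycle, which will be large. \emph{The constants $C,c$ never depend on $T$.}

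Define functions on $\RR$ by
\[
P(s)=bL-\kappa\min\{\dist(s,\ZZ),a\},\qquad R(s)=s+P(s)/b ,
\]
and put $F=[-L,L]+\ZZ$. The function $P$ is even and $1$-periodic, and $P>1-\kappa a>0$.

\begin{lemma}\label{le:profile}
The function $R$ is an increasing homeomorphism, and
\begin{enumerate}
\item for each $s$, at most one of the two intervals that form the set
\[
\{x:P(s)/b<|x-s|\le P(s)/b+\mu\}
\]
meets $F$;
\item if $R(s')\in F$ and $R(s')>R(s)+\mu$, then $P(s')+s'-s\ge P(s)+h_*\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\kappa<b$, the function $R$ is increasing. It commutes with integer translations. It maps $[-a,0]$ affinely, with slope $1+\kappa/b$, onto $[-L-\mu,L]$. So the right interval in (1), which is $(R(s),R(s)+\mu]$, meets $F$ only if $s\in[-a,0)+\ZZ$. By symmetry the left one meets $F$ only if $s\in(0,a]+\ZZ$. These sets are disjoint because $a<1/2$.

For (2) we may assume that $R(s')\in[-L,L]$. There is $s''\in[-a,s']$ with $R(s'')=R(s')-\mu$, and $s<s''$. The function $G(s)=s+P(s)$ has slope $1+\kappa$ on $[-a,0]$, so $G(s')-G(s'')=h_*\mu$. Its local maxima are at the integers, and
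\[
G(-1)=bL-1=G(-a).
\]
Hence $G\le G(-a)$ on $(-\infty,-a]$. Therefore $G(s)\le G(s'')$, which proves (2).
\end{proof}

Let $(d_n)_{n\in\ZZ}$ be a binary de Bruijn sequence of period $T=2^j$ \cite{dB46}, so that any $j$ consecutive terms determine their position modulo $T$. Call $n\in\ZZ$ \emph{free} if $n/T\in F$. Our horseshoe is coded by
\[
\Omega=\big\{\omega\in\cA^\ZZ:\ \omega_n=(d_n,x_n),\text{ with } x_n=1\text{ unless $n$ is free}\big\}.
\]
This is a product set, invariant under the $T$th power of the shift. For $n\in\ZZ$ and $s=n/T$ we define a window and two scales:
\begin{gather*}
I_n=\{i\in\ZZ:|i-n|\le T(P(s)/b+\mu)\},\\
\delta_n=e^{-\lambda TP(s)},\qquad
\rho_n=\delta_n\,e^{-\lambda T\mu(h+h_*)/2}.
\end{gather*}
The smallest of the radii $\rho_n$ is $\rho:=\rho_0$. By \eqref{eq:L} and $2h_*<b$,
\begin{equation}\label{eq:rho}
e^{-b\lambda T}\le\rho\le e^{-\lambda T}.
\end{equation}

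The main results will follow from the next theorem, whose proof occupies the rest of the section.

\begin{theorem}\label{thm:main}
For every large $T=2^j$ there are a smooth $K\in\cK$ and an open set $U\subset S$ with the following properties.
\begin{enumerate}
\item $K=-1$ on $U$, and $U\cup\{K\ne K_0\}$ has area at most $1/T$.
\item Suppose that $\omega,\omega'\in\Omega$ agree on $I_n$. Then the parameter of $\gamma_{\omega'}$ can be translated so that its $n$th and $(n+1)$st marked times are within $1/2$ of those of $\gamma_\omega$, and
\[
d(\dot\gamma_\omega(t),\dot\gamma_{\omega'}(t))\le\rho_n/10
\quad\text{for } t_n(\omega)-1\le t\le t_{n+1}(\omega)+1 .
\]
\item $U$ contains the $\rho/2$-neighborhood of $\gamma_\omega$ for every $\omega\in\Omega$.
\end{enumerate}
\end{theorem}

\subsection{Construction of the metric}

An \emph{$n$-class} is a maximal set of elements of $\Omega$ that agree on $I_n$. We first count them.

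\begin{lemma}\label{le:count}
Let $0\le z\le P(n/T)$ and $\omega\in\Omega$. The number of $n$-classes with an element that agrees with $\omega$ at all positions within distance $Tz/b^+-C$ of $n$ is at most
\[
C\rho_n^{-1}\,e^{-\lambda Tz}\,e^{-\zeta\lambda T/2}.
\]
In particular, there are at most $C\rho_n^{-1}e^{-\zeta\lambda T/2}$ $n$-classes in all.
\end{lemma}

\begin{proof}
Write $P=P(n/T)$. By Lemma~\ref{le:profile}(1), at most $\mu T+1$ free positions of $I_n$ are farther than $TP/b$ from $n$. So the number of free positions of $I_n$ not prescribed by $\omega$ is at most
\[
T\big(\mu+2(P-z)/b+O(\epsilon)\big)+C .
\]
Each allows $q\le e^{(h+\epsilon)\lambda}$ choices. The number of classes, multiplied by $\rho_ne^{\lambda Tz}$, is therefore at most
\[
C\exp\Big(\lambda T\Big[-\zeta-\Big(1-\frac{2h}b\Big)(P-z)+O(\epsilon)\Big]\Big).
\]
Since $2h<b$, this gives the bound. The last assertion is the case $z=0$.
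\end{proof}

For $0\le n<T$ and each $n$-class $W$, fix a representative $\omega^W\in W$. Let $\mathsf M$ be a smoothing operator on $S$ with a smooth non-negative kernel supported within distance $\rho$ of the diagonal, such that $\mathsf M1=1$ and $\int\mathsf M\psi\le C\int\psi$ for $\psi\ge0$. Consider the closed convex set
\[
\mathcal C=\Big\{\psi\in C^0(S):0\le\psi\le1,\ \int\psi\le1/T\Big\}.
\]
To $\psi\in\mathcal C$ we associate the smooth curvature function
\begin{equation}\label{eq:K}
K=K_0+(-1-K_0)\,\mathsf M\psi\ \in\cK .
\end{equation}
For large $T$, all these functions are close enough to $K_0$ for Section~\ref{sec:prelim} to apply. Fix a Lipschitz function $\chi:[0,\infty)\to[0,1]$ equal to $1$ on $[0,2]$ and to $0$ on $[3,\infty)$. Using the geodesics of $g_K$, define
\[
\Psi(\psi)(x)=\max_{n,W}\ \chi\big(\dist(x,\gamma^n_{\omega^W})/\rho_n\big).
\]

We call the $4\rho_n$-neighborhood of $\gamma^n_{\omega^W}$ the \emph{tube} $(n,W)$. The pieces have bounded length. By Lemma~\ref{le:count}, the total area of the tubes is at most
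\begin{equation}\label{eq:area}
C\sum_{n,W}\rho_n\le CTe^{-\zeta\lambda T/2},
\end{equation}
which is less than $1/T$ for large $T$. So $\Psi$ maps $\mathcal C$ into itself. It is continuous, because the finitely many pieces involved depend continuously on $K$. Its image consists of uniformly Lipschitz functions, so it is relatively compact. By Schauder's theorem, $\Psi$ has a fixed point.

From now on $K$ is the function \eqref{eq:K} given by this fixed point. Let $U$ be the union of the open $\rho_n$-neighborhoods of the pieces $\gamma^n_{\omega^W}$. Then $K=-1$ on $U$, and $E=\{K\ne K_0\}$ lies in the union of the tubes. This proves Theorem~\ref{thm:main}(1).

\subsection{Density of the tubes}

The tubes are centered on finitely many geodesics, and we must show that they contain all the others. The key point is that they are sparse at scales above $\delta_n$.

\begin{proposition}\label{pr:density}
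Let $C_1\ge1$ be fixed. For large $T$, all $\omega\in\Omega$, $n\in\ZZ$ and $\delta_n\le\delta\le1$, the $C_1\delta$-neighborhood $N$ of $\gamma^n_\omega$ satisfies
\[
\area(E\cap N)\le e^{-\zeta\lambda T/4}\,\delta .
\]
\end{proposition}

\begin{proof}
Consider a tube $(n',W)$. Let $\theta$ be the least distance between a tangent vector of $\gamma^n_\omega$ and a tangent vector, of either orientation, of $\gamma^{n'}_{\omega^W}$. We claim that the area of the intersection of this tube with $N$ is at most
\begin{equation}\label{eq:cross}
C\,\frac{\delta\rho_{n'}}{\max\{\theta,\delta\}} .
\end{equation}
Put $D=\delta+\rho_{n'}$. The part of either piece that is within $CD$ of the other consists of boundedly many arcs, of total length at most $C\min\{1,D/\theta\}$. Indeed, if $\theta$ is much larger than $D$, the pieces make an angle at least $c\theta$ wherever they are $CD$-close, and the distance between their lifts is convex. The intersection lies in the $C\min\{\delta,\rho_{n'}\}$-neighborhood of these arcs, taken on the piece with the thinner neighborhood. Since $D\min\{\delta,\rho_{n'}\}\le2\delta\rho_{n'}$, this proves the claim.

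Let $C_2$ be a large constant. By \eqref{eq:area} and \eqref{eq:cross}, the tubes with $\theta\ge T^{-C_2}$ contribute at most $CT^{C_2+1}e^{-\zeta\lambda T/2}\delta$.

Suppose now that $\theta<T^{-C_2}$. By Lemmas~\ref{le:growth}(1) and~\ref{le:coding}(3), there is $k$ with $|k|\le3$ such that
\begin{equation}\label{eq:agree}
\omega^W_{n'+k+i}=\omega_{n+i}\quad\text{for }|i|\le\frac{\log(1/\theta)}{b^+\lambda}-C .
\end{equation}
If $C_2$ is large, this range contains $j=\log_2T$ consecutive positions. The de Bruijn sequence then forces $n'+k\equiv n$ modulo $T$. After a shift by a multiple of $T$ we have $|n'-n|\le3$. Replacing $n$ by $n'$ only changes the scales by bounded factors and the windows by boundedly many positions.

Let $x=e^{-\lambda Tz}\in[\delta_n,1]$. By \eqref{eq:agree} and Lemma~\ref{le:count}, at most $C\rho_n^{-1}xe^{-\zeta\lambda T/2}$ of these tubes have $\theta\le x$. By \eqref{eq:cross}, those with $x/2<\max\{\theta,\delta\}\le x$ contribute at most $Ce^{-\zeta\lambda T/2}\delta$. At most $CT$ dyadic values of $x$ are needed. Summing all contributions proves the proposition.
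\end{proof}

\subsection{Confinement of the horseshoe}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We start with a one-sided case of item (2). Suppose that $\omega\ne\omega'$ in $\Omega$ agree on $I_n$ and at all earlier positions. Let $l$ be the first position where they differ. It is free. Put $s=n/T$ and define $s'$ by $R(s')=l/T$. Then $R(s')\in F$ and $R(s')>R(s)+\mu$.

By Lemma~\ref{le:coding}(2), the two geodesics are asymptotic in the past, and their separation satisfies $\delta(t_i)\le r_0$ for $i\le l-k_0$. Let $i<l-k_0$. By \eqref{eq:basic}, the region $Q_i$ lies in a $C\delta(t_i)$-neighborhood of a lift of $\gamma^i_\omega$, and it projects to $S$ with bounded multiplicity. If $\delta(t_i)\ge\delta_i$, Proposition~\ref{pr:density} therefore gives the hypothesis of Lemma~\ref{le:growth}(2). In all cases
\begin{equation}\label{eq:step}
\delta(t_i)\le\max\{\delta_i,\ e^{-b^-\lambda}\delta(t_{i+1})\}.
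\end{equation}

For $i\ge Ts'$ we have $R(i/T)\ge l/T$, which means that $\delta_i\le e^{-b\lambda(l-i)}$. Downward induction in \eqref{eq:step} gives
\[
\delta(t_i)\le Ce^{-b^-\lambda(l-i)}\quad\text{for } Ts'\le i\le l-k_0 .
\]
Since $b(l-Ts')=TP(s')$, at $i_1=\lceil Ts'\rceil$ this reads
\[
\delta(t_{i_1})\le C\exp\big(-\lambda T[P(s')+O(\epsilon)]\big).
\]
From $i_1$ back to $n$ we use only $\delta'\ge\delta$ and Lemma~\ref{le:coding}(1). Together with Lemma~\ref{le:profile}(2), this yields
\begin{align*}
\delta(t_n)
&\le C\exp\big(-\lambda T[(1-2\epsilon)(P(s')+s'-s)+O(\epsilon)]\big)\\
&\le C\exp\big(-\lambda T[P(s)+h_*\mu+O(\epsilon)]\big)
\ \le\ C\rho_n\,e^{-\zeta\lambda T/2}.
\end{align*}
Parametrize the two geodesics so that they cross each unstable horocycle at the same time. By \eqref{eq:basic}, their tangent vectors are then $C\rho_ne^{-\zeta\lambda T/2}$-close on $[t_n-2,t_{n+1}+2]$.

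Since $P$ is even and $F=-F$, the same estimate holds for sequences that agree on $I_n$ and at all later positions. For general $\omega,\omega'$ that agree on $I_n$, let $\omega''$ be equal to $\omega$ up to position $n$ and to $\omega'$ afterwards. Then $\omega''\in\Omega$, and the one-sided estimates apply to the pairs $(\omega,\omega'')$ and $(\omega'',\omega')$. The assertion on marked times follows from Lemma~\ref{le:coding}(2). This proves item (2) for large $T$.

Finally, apply item (2) to $\omega$ and the representative $\omega^W$ of its $n$-class. It shows that $\gamma_\omega([t_n,t_{n+1}])$ lies within $\rho_n/10$ of $\gamma^n_{\omega^W}$. Since $\Omega$ is invariant under shifts by $T$, this gives item (3).
\end{proof}

\section{Slow escape and slow mixing for smooth metrics}\label{sec:slow}

We keep the metric given by Theorem~\ref{thm:main}. By \eqref{eq:L}, for large $T$ the number $Z$ of ways to fill the free positions of one cycle satisfies
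\begin{equation}\label{eq:Z}
Z\ge e^{(1-\eta)\lambda T}.
\end{equation}
Let $\omega^*\in\Omega$ be the sequence with all $x_n=1$. Its geodesic is closed. Let $\Gamma\subset\Sigma$ be the $\rho$-neighborhood of $\dot\gamma_{\omega^*}([-2,2])$.

\subsection{Returns to a thin box}

\begin{proposition}\label{pr:return}
For every integer $M\ge2$ there is a time $t$ with
\[
(1-2\epsilon)M\lambda T-1\le t\le(1+2\epsilon)M\lambda T
\]
such that
\[
m\big(U_t\cap\Gamma\cap\phi_{-t}\Gamma\big)\ge\frac{c\,\rho^2}{MT}\,e^{-(1+3\eta M)\lambda T},
\]
where $c$ depends neither on $M$ nor on $T$.
\end{proposition}

\begin{proof}
Consider the $Z^{M-1}$ sequences $\omega\in\Omega$ that agree with $\omega^*$ outside the free intervals centered at $T,2T,\dots,(M-1)T$. By Lemma~\ref{le:coding}(1), there is $t$ in the stated range such that at least $cZ^{M-1}/(MT)$ of them satisfy $t\le t_{MT}(\omega)\le t+1$. We keep only these.

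Let $D_\omega$ be the set of $v\in\Sigma$ for which there is $\sigma\in[0,1]$ with
\[
d(\phi_sv,\dot\gamma_\omega(s+\sigma))\le\rho/10\quad\text{for }0\le s\le t .
\]
By Theorem~\ref{thm:main}(3), we have $D_\omega\subset U_t$. The sequence $\omega$ agrees with $\omega^*$ on $I_0$ and on $I_{MT}$, since $2L+\mu<1$. So Theorem~\ref{thm:main}(2) gives $D_\omega\subset\Gamma\cap\phi_{-t}\Gamma$.

If $D_\omega$ meets $D_{\omega'}$, then Lemma~\ref{le:coding}(3) shows that $\omega$ and $\omega'$ agree, up to a shift by at most $3$, at all positions between $C$ and $MT-C$. The de Bruijn sequence forces the shift to be zero, so $\omega=\omega'$. Thus the sets $D_\omega$ are disjoint.

The $\rho/4$-neighborhood of a lift of $\gamma_\omega$ in the metric $g_K$ has curvature $-1$. In Fermi coordinates it is therefore isometric to a neighborhood of a geodesic in the hyperbolic plane. There, the vectors satisfying the condition that defines $D_\omega$ include a box with sides $c\rho$, $c\rho e^{-t}$ and $c$ in the stable, unstable and flow directions. For small $c$ this box projects injectively to $\Sigma$. Hence $m(D_\omega)\ge c\rho^2e^{-t}$.

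By \eqref{eq:Z} and $\epsilon<\eta$, we have $e^{-t}Z^{M-1}\ge e^{-(1+3\eta M)\lambda T}$. Summing over $\omega$ finishes the proof.
\end{proof}

\subsection{Entropy and escape rate}

\begin{proof}[Proof of Theorem~\ref{mthm:trap}]
Take $\eta<\alpha/4$ and fix a large $T>1/\alpha$. Item (1) is Theorem~\ref{thm:main}(1). Let $\Lambda$ be the set of tangent vectors of the geodesics $\gamma_\omega$, $\omega\in\Omega$. It is compact and invariant, and its geodesics stay in $U$. By Lemma~\ref{le:coding}, different fillings of the free intervals give $r_0$-separated orbit segments. Therefore
\[
h_{top}(\Lambda)\ge\frac{\log Z}{(1+2\epsilon)\lambda T}\ge1-3\eta .
\]
The sets $U_t$ decrease with $t$. Letting $M\to\infty$ in Proposition~\ref{pr:return}, we obtain
\[
\liminf_{t\to\infty}\frac1t\log m(U_t)\ge-\frac{3\eta}{1-2\epsilon}\ge-4\eta .\qedhere
\]
\end{proof}

\subsection{Lower bound for correlations}

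\begin{proof}[Proof of Theorem~\ref{mthm:smooth}]
Given $\beta$ and $r$, choose an integer $M\ge2$ with $M>(4r+8)b/\beta$. Carry out the construction with $\eta\le1/(6M)$, and let $T\to\infty$.

By mollifying an indicator function we find a smooth $f:\Sigma\to[0,1]$, equal to $1$ on $\Gamma$, with
\[
\int f\,dm\le C\rho^2\quad\text{and}\quad\|f\|_{C^r}\le C_r\rho^{-r}.
\]
Let $t$ be the time given by Proposition~\ref{pr:return}. Then
\[
\Cor_K(f,t)\ge\frac{c\,\rho^2}{MT}\,e^{-3\lambda T/2}-C\rho^4 .
\]
By \eqref{eq:rho} we have $\rho^2\le e^{-2\lambda T}$, so the right hand side is at least $\rho^4$ for large $T$. Using \eqref{eq:rho} again,
\[
\Cor_K(f,t)\ge C_r^{-2}\,e^{-(2r+4)b\lambda T}\,\|f\|_{C^r}^2 .
\]
On the other hand $t\ge M\lambda T/2$, and $\beta M/2>(2r+4)b$. So \eqref{eq:mixing} fails for large $T$, whatever the constant $A$. The set $\{K\ne K_0\}$ has area at most $1/T<\alpha$.
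\end{proof}

\section{Subexponential correlations in bounded curvature}\label{sec:generic}

\begin{proof}[Proof of Theorem~\ref{mthm:generic}]
The set $\cK_3=\{K\in\cK:h(g_K)>3\}$ contains $K_0$ and is open in $\cK$ by Lemma~\ref{le:curv}. So it is a Baire space. For $k\ge1$, let $\mathcal O_k$ be the set of $K\in\cK_3$ such that $g_K$ is not $(k,1/k,k)$-mixing. It is open by \eqref{eq:cont}.

It is also dense. Smooth functions are dense in $\cK_3$, and for a smooth $K\in\cK_3$ we can apply Theorem~\ref{mthm:smooth} with $g_K$ in place of $g_0$. The change of norms only affects the constant $A$. This gives functions $K'$ with $K\le K'\le-1$ that belong to $\mathcal O_k$ and are arbitrarily close to $K$.

Fix $K$ in the residual set $\bigcap_k\mathcal O_k$, and suppose that the conclusion fails for every $f$. Correlations are bounded, so each of the upper limits in the statement is then negative. Thus the Fr\'echet space $C^\infty(\Sigma)$ is the union of the closed sets
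\[
\{f:\ |\Cor_K(f,t)|\le ne^{-t/n}\text{ for all }t\ge0\},\qquad n\ge1 .
\]
By Baire's theorem, one of them contains a ball $\{f_0+f:\|f\|_{C^r}\le\sigma\}$. Since $\Cor_K(\cdot,t)$ is a quadratic form,
\[
2\Cor_K(f,t)=\Cor_K(f_0+f,t)+\Cor_K(f_0-f,t)-2\Cor_K(f_0,t).
\]
It follows that $g_K$ is $(2n\sigma^{-2},1/n,r)$-mixing. We may take the norms $\|\cdot\|_{C^r}$ to increase with $r$. Then $K\notin\mathcal O_k$ for large $k$, a contradiction.
\end{proof}

\end{document}
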